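\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Hochschild cochains of preprojective algebras]{The product on the Hochschild cochains of preprojective algebras of type D and E}
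\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine, up to quasi-isomorphism, the dg algebra $C^*(A)$ of Hochschild cochains of a preprojective algebra $A$ of type $D$ or $E$ in characteristic zero. Its cohomology ring was computed by Eu \cite{Eu1}, starting from the additive results of \cite{EE}. Type $A$ had been treated by Erdmann and Snashall \cite{ErS}. Later work added the calculus structure \cite{Eu2}, integral coefficients and the stable theory \cite{EuS}, and the Koszul calculus \cite{BT}. These results concern cohomology and do not determine the higher products.

We show that $C^*(A)$ is quasi-isomorphic to an explicit graded-commutative dg algebra. Consequently Eu's multiplication table, together with one explicit triple product, is the whole minimal $A_\infty$-structure on $HH^*(A)$. The triple product is essential exactly when half the Coxeter number is an exponent, that is, in all types except $E_6$ and $E_8$. We also decide the formality of $C^*(A)$ over every field of characteristic different from $2$. We do not treat type $A$ or characteristic $2$, and in positive characteristic we give no model for the algebras which are not formal.

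The existence of a commutative model is not a consequence of the formality of the little discs operad, since the inclusion of the little intervals operad is not formal \cite{TW}. Related higher structures are studied in \cite{RW} for symmetric algebras, in \cite{B+} for group algebras and in \cite{He} for Ginzburg algebras.

The proof is by obstruction theory in the style of Kadeishvili \cite{Ka}. We first make the Schofield resolution an $A_\infty$-coalgebra. This is a periodic version of a construction of Negron, Volkov and Witherspoon \cite{NVW}, and it gives a small model with a trace. The trace and the Gerstenhaber bracket with the periodicity class $\ph$ force the obstructions to vanish once $\ph$ is inverted. We then show that inverting $\ph$ loses no obstruction. Both steps rest on a count of cyclic words, which is done for each quiver separately. Eu's theorem is used as input throughout.

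\section{Preliminaries}

\subsection{The preprojective algebra}
The ground field $\kk$ has characteristic zero unless we say otherwise. Let $Q$ be a quiver of type $D_{n+1}$ ($n\geq3$), $E_6$, $E_7$ or $E_8$, with Coxeter number $h$. Let $R$ and $V$ be the spans of the vertices and of the arrows of the double quiver. Put $\rho=\sum_{a\in Q}[a,a^*]$ and $A=T_RV/(\rho)$.

Path length, and every grading induced by it, is called \emph{weight} and written $\wt$. Cohomological degree is written $|\cdot|$. The complex $C^*(A)$ is a dg algebra under the cup product. Quasi-isomorphisms, and hence formality, are understood to preserve weights.

The algebra $A$ has a Frobenius form $\tr$, supported in weight $h-2$, with $\tr(ab)=\tr(b\eta(a))$. As in \cite{Eu1}, we choose the Nakayama automorphism $\eta$ so that $\eta^2=1$ and $\eta(\rho)=-\rho$.

\subsection{The Schofield resolution}
The Koszul complex is
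\[
\cK=\big(A\otimes_RR\rho\otimes_RA\to A\otimes_RV\otimes_RA\to A\otimes_RA\big).
\]
Its term $\cK_i$ has homological degree $i$ and is generated in weight $i$. Deconcatenation makes $\cK$ a dg coalgebra in $A$-bimodules, with coproduct $\Delta$ and counit $\epsilon:\cK\to A$.

Let $x_i$, $x_i^*$ be dual bases of $A$ and put $c=\sum x_i\otimes\rho\otimes x_i^*$. Then $\wt c=h$, $ac=c\eta(a)$ and $\eta(c)=-c$. Schofield's theorem (see \cite{EE,Eu1}) says that $H_0(\cK)=A$, $H_1(\cK)=0$ and $H_2(\cK)=Ac\cong A_\eta$. Splicing twisted copies of $\cK$ gives a projective resolution $\cP$ of $A$ of period $6$. By the K\"unneth formula,
\begin{equation}\label{vanish}
H_i(\cK^{\otimes_Aq})=0\quad\text{in weights }<(J+1)h\quad\text{whenever }i>2J.
\end{equation}

\subsection{Cyclic homology}
Let $G$ be an augmented dg algebra with a homogeneous basis over its base ring. A \emph{letter} is a basis element of the augmentation ideal, and a \emph{word} is a tensor product of letters. Cyclic homology is reduced, and $B$ is Connes' operator. We use the following standard facts. In the last three, $G$ is a finite dimensional local $\kk$-algebra with zero differential.
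\begin{itemize}
\item[(H1)] Suppose that $G$ has an extra grading, trivial on the base ring, and fix a degree which is invertible in $\kk$. In this degree cyclic homology is computed by words modulo rotation, and the sequences $0\to HC_{i-1}\xrightarrow{B}HH_i\to HC_i\to0$ are exact (Goodwillie; see \cite[\S4.1]{Lo}). Dually, cyclic cohomology is the kernel of $B^*$ on the cohomology of the dual Hochschild complex. This holds in any characteristic; note that the order of the stabilizer of a word divides its degree.
\item[(H2)] Passing to an associated graded algebra does not decrease the dimensions of cyclic homology.
\item[(H3)] As a graded space, $HH_*(G)$ is a subquotient of $G\otimes\Tor^G(\kk,\kk)$.
\item[(H4)] Let $G\oplus W$ be the algebra in which $W$ is annihilated on both sides by the whole augmentation ideal. Cutting cyclic words at their letters from $W$ gives
\[
HC_*(G\oplus W)=HC_*(G)\oplus\bigoplus_{i\geq1}\big((W\otimes\Tor^G(\kk,\kk))^{\otimes i}\big)_{\mathbb Z/i}.
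\]
We call the classes in the first summand \emph{pure} and those in the other summands \emph{mixed}.
\end{itemize}

\section{Hochschild cohomology}

We recall the results of \cite{EE,Eu1} in a form suited to our purpose. The center is $Z=U\oplus L$, where $L$ is the part of weight $h-2$ and $U$ has a basis of elements $z_k$ of weight $k$, with $z_0=1$:
\[
\begin{array}{|c|c|l|}\hline
Q&h&k\\ \hline
D_{n+1}&2n&0,4,\ldots,4\ell-4,\quad\ell=\lfloor n/2\rfloor\\
E_6&12&0,6,8\\
E_7&18&0,8,12\\
E_8&30&0,12,20,24\\ \hline
\end{array}
\]
We also regard $U$ as the algebra $Z/L$. In type $D$ we have $z_{4i}=x^i$ with $x=z_4$; for $D_4$ we put $x=0$. In type $E_7$ we put $x=z_8$ and $\ell=2$. In type $E_8$ we have $z_{24}=z_{12}^2$.

We call $Q$ \emph{special} if it is $E_7$, or $D_{n+1}$ with $n\geq5$ odd. Then $\omega=x^\ell$ is a nonzero element of $L$. All products of positive weight basis elements of $Z$ which are not given by these rules vanish.

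Cut off the complex $\Hom_{A^e}(\cP,A)$ after degree $5$, and let $M_0$ be the cohomology of what remains. It equals $HH^*(A)$ in degrees $\leq4$ and $HH_0(A,A_\eta)=Z^*$ in degree $5$:
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
\text{degree}&0&1&2&3&4&5\\ \hline
M_0&U\oplus L&\theta U&K&\theta K&U^*&Z^*=\theta U^*\oplus L^*\\ \hline
\text{weights}&k,\ h-2&k&-2&-2&-4-k&-4-k,\ -h-2\\ \hline
\end{array}
\]
Here $\theta$ is the class of half the Euler derivation. The space $K$ is zero unless $Q$ is $E_6$, or $D_{n+1}$ with $n$ even. We write $\zeta_k$ for the basis of $U^*$ dual to the $z_k$, and $\psi_0=\theta\zeta_0$.

The periodicity class $\ph$ has degree $6$ and weight $-2h$. The differential out of degree $5$ induces a map $\ph S$, where $S:Z^*\twoheadrightarrow L^*\to L$ is given, up to sign, by the symmetric matrix $H_A^\eta$ of \cite{Eu1}. Put $N=\operatorname{Im}S$. Its dimension is the multiplicity of $h/2$ as an exponent, so $N=0$ exactly for $E_6$ and $E_8$. Choose a complement, and write
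\[
L=N\oplus Y,\qquad L^*=N^*\oplus Y^*.
\]
Then $S$ kills $Y^*$ and maps $N^*$ isomorphically to $N$. We regard $S^{-1}$ also as a nondegenerate symmetric form on $N$. For special $Q$,
\begin{equation}\label{omega}
\omega\in N,\qquad S^{-1}(\omega,\omega)\neq0.
\end{equation}
Indeed, in the bases of \cite{Eu1} we have $\omega=\omega_n-\omega_{n+1}$ and $H_A^\eta(e_n-e_{n+1})=n\omega$ in type $D$, so the value is $\pm2/n$. In type $E_7$ we have $H_A^\eta=3\,\omega\otimes\omega$, so the value is $\pm1/3$.

Finally, let $\alpha$ be the nondegenerate symmetric form on $K$ and $\beta:Y^*\to Y$ the skew-symmetric isomorphism given by the matrices $M_\alpha$ and $M_\beta$ of \cite{Eu1}.

\begin{definition}\label{defM}
Let $M=M_0[\ph]$ be the graded-commutative dg $\kk[\ph]$-algebra with differential
\[
d\lambda=\ph\,S(\lambda)\quad(\lambda\in Z^*),\qquad d=0\text{ on the rest of }M_0,
\]
and with the following products.
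\begin{enumerate}
\item $Z$ acts naturally on $Z$, $\theta U$, $U^*$, $Z^*$, and through its augmentation on $K$ and $\theta K$.
\item For $u\in U$, $\zeta\in U^*$ and $f,f'\in K$,
\[
(\theta u)\zeta=\theta(u\zeta),\quad\theta\cdot f=\theta f,\quad ff'=\alpha(f,f')\zeta_0,\quad f(\theta f')=\alpha(f,f')\psi_0.
\]
\item For $y,y'\in Y^*$, $\ \theta\cdot y=\ph\,\beta(y)$ and $yy'=y'(\beta(y))\,\ph\zeta_0$.
\end{enumerate}
The remaining products of basis elements are zero.
\end{definition}

Associativity is a direct check, and the Leibniz rule amounts to the symmetry of $S$. The main theorem of \cite{Eu1} can now be stated as follows.

\begin{theorem}[Eu]\label{eu}
The algebra $HH^*(A)$ is isomorphic to $H=H^*(M)$.
\end{theorem}

A hat denotes inversion of $\ph$. Thus $\hat H$ is the stable Hochschild cohomology of \cite{EuS}, and
\[
\hat H=\Lambda[\theta]\otimes\cB,\qquad\cB=(U\oplus K\oplus Y^*\oplus U^*)[\ph^{\pm1}].
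\]

\section{Results about the product on Hochschild cochains for D- and E-quivers}

\begin{theorem}\label{main}
In characteristic zero, the dg algebra $C^*(A)$ is quasi-isomorphic to $M$.
\end{theorem}

Identify $H$ with the sum of the summands of $M$ other than $N^*[\ph]$ and $\ph N[\ph]$, and let $\pi:M\to H$ be the projection. Put $\sigma(\ph^{i+1}\nu)=\ph^iS^{-1}(\nu)$ for $\nu\in N$ and $i\geq0$, and let $\sigma$ vanish on $H$ and $N^*[\ph]$.

\begin{corollary}
In characteristic zero, $C^*(A)$ has the following minimal model. The product $m_2$ is that of Theorem \ref{eu}. If $a,b,b'\in H$ have degrees divisible by $6$, then, up to an overall sign convention,
\[
m_3(a,b,b')=\pi\big(\sigma(ab)\,b'-a\,\sigma(bb')\big),
\]
with the products taken in $M$. On all other homogeneous triples $m_3=0$, and $m_q=0$ for all $q\geq4$.
\end{corollary}

\begin{proof}
Apply homotopy transfer to $M$ with the homotopy $\sigma$. For homogeneous $a,b\in H$, the element $\sigma(ab)\in N^*[\ph]$ vanishes unless $a,b\in Z[\ph]$. The space $N^*$ multiplies nontrivially only with $Z[\ph]$, and $\sigma$ kills these products. So all trees with at least four leaves contribute zero.
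\end{proof}

\begin{theorem}\label{formal}
Let $\kk$ be any field of characteristic different from $2$. Then $C^*(A)$ is formal if and only if $Q$ is of type $E_6$ or $E_8$ and $h$ is invertible in $\kk$.
\end{theorem}

The basic obstruction to formality can be seen directly. We define $S$ and $N$ over an arbitrary field in the same way as above.

\begin{proposition}\label{massey}
Over any field, for $\nu,\nu'\in N$, the Massey product $\langle\nu,\nu',\ph\rangle$ in $C^*(A)$ has no indeterminacy and equals $\pm S^{-1}(\nu,\nu')\psi_0$. In characteristic zero the same holds in $M$.
\end{proposition}

\begin{proof}
The center $Z$ is a central subalgebra of $C^*(A)$, and $\nu\nu'=0$. So the product depends only on $C^*(A)$ as a complex of $Z$-modules, and we may compute in $\Hom_{A^e}(\cP,A)$. If $\nu'=S(\lambda)$, then $\nu'\ph=d\lambda$. The product is therefore represented by $\pm\nu\lambda=\pm\lambda(\nu)\psi_0$. The indeterminacy is $\nu\cdot HH^5(A)=\nu\cdot\ker S$, which is zero because $S$ is symmetric. The computation in $M$ is identical.
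\end{proof}

Theorem \ref{main} is proved in Sections \ref{model}--\ref{count}. With Proposition \ref{massey}, it gives Theorem \ref{formal} in characteristic zero. Positive characteristic is treated in Section \ref{charp}.

\section{A periodic model with a trace}\label{model}

Let $\tau_0:M\to\kk[\ph]$ take the coefficient of $\psi_0$. The pairing $\tau_0(ab)$ on $M$ is perfect. A \emph{trace} for a $\kk[\ph]$-linear $A_\infty$-structure on the module $M$ is a homogeneous $\kk[\ph]$-linear functional on its Hochschild chain complex which vanishes on boundaries and equals $\tau_0$ on chains with one tensor factor.

\begin{proposition}\label{periodic}
The module $M$ has a $\kk[\ph]$-linear $A_\infty$-structure $m$ which has a trace and is quasi-isomorphic to $C^*(A)$. Moreover $m_1=d$, and $m_2$ agrees with the product of Definition \ref{defM} both modulo $\ph$ and on cohomology.
\end{proposition}

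\subsection{The coproducts}
Let $\cA=A[w]$, with $|w|=3$, $\wt w=-h$ and $wa=\eta(a)w$. Put $\eta(w)=-w$. The central element $w^2$ will play the role of $\ph$, up to sign.

Consider graded $\cA$-bimodules with a compatible involution $\eta$ such that $w\xi=(-1)^{|\xi|}\eta(\xi)w$ for all elements $\xi$. With equivariant maps, they form a monoidal category under $\otimes_\cA$. It contains $\tilde\cK=\cK\otimes_A\cA$, where $\cK_i$ is placed in degree $-i$.

We make $\tilde\cK$ an $A_\infty$-coalgebra in this category. The coproducts are $\Delta_q=\sum_J\Delta_{q,J}$, where $\Delta_{q,J}:\cK\to\cK^{\otimes q}w^J$ has degree $2-q$ and weight $0$. For $J=0$ we take the dg coalgebra structure of $\cK$. Let $\Delta_{1,1}$ send $1\otimes1$ to $cw$ and vanish on $\cK_1$ and $\cK_2$, and let $\Delta_{1,J}=0$ for $J\geq2$. Then $\Delta_1^2=0$.

For $q\geq2$ and $J\geq1$ we use induction on $q+J$. The $A_\infty$-relations ask $\Delta_{q,J}$ to be a null-homotopy of a chain map built from earlier terms. This chain map sends the generators of $\cK_i$ to elements of $\cK^{\otimes q}$ of homological degree $i+q-3+3J$ and weight $i+Jh<(J+1)h$. By \eqref{vanish} there is no homology there, unless $(i,q,J)=(0,2,1)$. In that case the cycle in question is
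\[
\Delta(c)-c\otimes(1\otimes1)-(1\otimes1)\otimes c.
\]
It is killed by $\epsilon\otimes1$ and $1\otimes\epsilon$, which together are injective on $H_2(\cK\otimes_A\cK)$, so it is a boundary. Since $\cK$ consists of projective bimodules, the null-homotopy exists in all cases. Averaging makes it $\eta$-equivariant.

\subsection{Comparison with the cochain algebra}
Let $X=\Hom(\tilde\cK,\cA)$, with the convolution operations $\pm(f_1\otimes\cdots\otimes f_q)\Delta_q$. These are $\kk[\ph]$-linear. The complex
\[
\tilde\cK\otimes_\cA\big(\cA[w^{-1}]/w\cA\big)=\bigoplus_{J\geq0}\cK w^{-J}
\]
is the Schofield resolution $\cP$, and $X$ is the $\eta$-invariant part of $\Hom_{A^e}(\cP,A)$. The Nakayama automorphism of a Frobenius algebra acts trivially on Hochschild cohomology \cite[Corollary 2]{Vo}. Hence $X\subset\Hom_{A^e}(\cP,A)$ is a quasi-isomorphism.

The maps $\pm(1\otimes f_1\otimes\cdots\otimes f_q)\Delta_{q+1}$ define an $A_\infty$-morphism $X\to\End(\tilde\cK)\to\End_{A^e}(\cP)$. Its linear part, followed by the augmentation of $\cP$, is the above inclusion, since $(\epsilon\otimes1)\Delta_{2,J}=0$ for $J\geq1$ for degree reasons. So it is a quasi-isomorphism. The same formula for the bar resolution gives a quasi-isomorphism from $C^*(A)$ to the endomorphism algebra of that resolution. Endomorphism dg algebras of projective resolutions of $A$ are quasi-isomorphic, so $X\simeq C^*(A)$.

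\subsection{The trace}
Define $\Tr:\cA\to\kk[w^2]$ by $\Tr(aw^{2i+1})=\tr(a)w^{2i}$ and $\Tr(aw^{2i})=0$. It vanishes on graded commutators. The cyclic cobar complex
\[
\prod_{q\geq1}\tilde\cK^{\otimes q}/[\cA,\tilde\cK^{\otimes q}]
\]
therefore maps to the dual Hochschild complex of $X$: the element $\xi_1\otimes\cdots\otimes\xi_q$ gives the functional $\pm\Tr(f_1(\xi_1)\cdots f_q(\xi_q))$.

The element $1\otimes\rho\otimes1$ is a cocycle modulo $w$, because $\Delta(1\otimes\rho\otimes1)$ is graded symmetric and its Koszul boundary is a sum of commutators. It is the fundamental class of \cite{BT}. We complete it to a cocycle by adding terms in $\cK^{\otimes q}w^J$, $J\geq1$, by induction on $q+J$.

The obstruction to finding the term $(q,J)$ has homological degree $q+3J$ and weight $2+Jh$. It lies in the coinvariants of an involution on the complex $\cK\otimes_{A^e}(\cK^{\otimes(q-1)}\otimes_AA_{\eta^J})$. By \eqref{vanish}, this complex has no homology in that weight above degree $2J+2$. This settles all cases except $q=J=1$, where the complex itself vanishes in degree $4$.

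\subsection{Proof of Proposition \ref{periodic}}
Since $\eta$ acts trivially on $HH^*(A)$, and hence on $Z^*$, the cohomology of $X/\ph X$ is $M_0$. As a complex of $\kk[\ph]$-modules, $X$ is thus the sum of $(M,d)$ and a contractible complex. We transfer the operations to $M$ and pull back the functional just constructed. After normalizing its sign it is a trace. On cohomology, $m_2$ is the cup product. The only products modulo $\ph$ which this does not determine are those of $Z$ with $Z^*$, and they are given by the natural action. \qed

\section{The obstruction classes}\label{obstr}

Let $m^0$ be the dg algebra structure of Definition \ref{defM}. Let $\g$ be the dg Lie algebra of $\kk[\ph]$-linear Hochschild cochains of $(M,m^0)$ of weight zero, graded by the total degree $\delta$. Thus $m$ and $m^0$ have $\delta=2$. Define $\hg\supset\g$ in the same way for $\hat M$.

The pairing identifies cochains with functionals on Hochschild chains, so $B^*$ acts on the cohomology of $\g$, $\hg$ and $\hg/\g$. A cochain of arity $q$ is a sum of monomials $\ph^v(a_0\otimes\cdots\otimes a_q)^*$, where the $a_i$ are basis elements of $M_0$ and
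\begin{equation}\label{type}
\sum(|a_i|-1)=6v+4-\delta,\qquad\sum\wt a_i=-2hv-4.
\end{equation}
Here $v\geq0$ for $\g$ and $v\in\mathbb Z$ for $\hg$. We say that a word satisfying \eqref{type} has \emph{type} $(\delta,v)$.

The dg algebra $M$ has two further gradings, both preserved by $d$:
\[
\begin{array}{|c|cccccccc|}\hline
&U,\,N&Y&\theta&K&U^*&Y^*&N^*&\ph\\ \hline
\kappa&0&1&2&0&0&1&2&2\\
\gamma&0&0&0&1&2&2&2&2\\ \hline
\end{array}
\]
The grading $3\wt+h\kappa+2h\gamma$ vanishes on $\ph$ and is positive on all letters. So (H1) applies, and $H_c^*=\ker B^*$ is cyclic cohomology for each of $\g$, $\hg$, $\hg/\g$. In particular there is an exact sequence
\begin{equation}\label{les}
H_c^1(\hg)\to H_c^1(\hg/\g)\to H_c^2(\g)\to H_c^2(\hg).
\end{equation}

Define the \emph{order} of a monomial to be
\[
o=q-1+v+\tfrac12(\#Y-\#Y^*),
\]
where $\#$ counts the $a_i$ in the given space. In terms of the degrees of the cochain, $o=\delta-1-\kappa/2-2\gamma$. Order is additive under the bracket, $m^0$ has order $1$, and $\tau_0$ has order $-1$.

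\begin{lemma}\label{order}
The structure $m$ of Proposition \ref{periodic} equals $m^0$ plus terms of order $>1$. Its trace equals $\tau_0$ plus terms of order $>-1$.
\end{lemma}

\begin{proof}
From $5\,\#Y^*-(q+1)\leq\sum(|a_i|-1)$ and \eqref{type} we get
\[
10\,o\geq9q+4v+\delta-15.
\]
This proves the claim for the trace ($\delta=0$, $q\geq1$) and for the $m_q$ with $q\geq3$. The monomials of $m_2-m_2^0$ have $v=1$ and $\sum|a_i|=11$. Such a monomial has order $>1$ unless two of the $a_i$ lie in $Y^*$ and the third is $\theta$. Those coefficients are determined by the product on cohomology, so they agree for $m$ and $m^0$.
\end{proof}

Let $m$ be the structure of Proposition \ref{periodic}, or one obtained from it by $A_\infty$-isomorphisms $\mathrm{id}+g$ with $g\in\g^1$ of positive order. Such a $g$ has no component of arity $0$, and its linear part has only components $Y\to N$ and $N^*\to Y^*$. Hence these isomorphisms induce the identity on $\hat H$ and preserve the conclusions of Lemma \ref{order}.

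Let $\mu$ be the part of lowest order of $m-m^0$. It is a cocycle in $\g^2$. The next two sections prove the following statements.

\begin{proposition}\label{stable}
The class of $\mu$ vanishes in $H^2(\hg)$.
\end{proposition}

\begin{proposition}\label{inject}
The map $H_c^2(\g)\to H_c^2(\hg)$ is injective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The trace vanishes on Hochschild boundaries for $m$. In order $o(\mu)-1$, this says that the functional
\[
a_1\otimes\cdots\otimes a_q\longmapsto\sum_i\pm\,\tau_0\,\mu(a_i,\ldots,a_q,a_1,\ldots,a_{i-1})
\]
is a coboundary for $m^0$. This functional represents $\pm B^*[\mu]$ (cf.\ \cite{Tr}), so $[\mu]\in H_c^2(\g)$. By Propositions \ref{stable} and \ref{inject}, $\mu$ is the coboundary of some $g\in\g^1$ of order $o(\mu)-1>0$. Transport along $\mathrm{id}\pm g$ removes $\mu$ and introduces only terms of higher order. Orders are half-integers and there are finitely many monomials of each arity. So repeating this step converges to an $A_\infty$-isomorphism between $m$ and $m^0$.
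\end{proof}

\section{Inverting the periodicity class}\label{invert}

\begin{lemma}\label{zigzag}
The dg algebra $(\hat M,m^0)$ is connected to $\hat H$ by quasi-isomorphisms of graded-commutative dg $\kk[\ph^{\pm1}]$-algebras which respect all gradings.
\end{lemma}

\begin{proof}
If $Q$ is not special, $\cB$ is a subalgebra of $\hat M$, and $\Lambda[\theta]\otimes\cB\to\hat M$ is a quasi-isomorphism. If $Q$ is special, replace the subalgebra $\kk[x]/(x^\ell)$ of $\cB$ by its resolution $\kk[x]\otimes\Lambda[r]$, $dr=x^\ell$, where $r$ acts by zero on the other summands. Call the result $\tilde\cB$. Then $\Lambda[\theta]\otimes\tilde\cB$ maps quasi-isomorphically to $\hat H$ by $r\mapsto0$, and to $\hat M$ by $r\mapsto\ph^{-1}S^{-1}(\omega)$.
\end{proof}

On a commutative dg algebra every closed functional is a trace. So the zigzag identifies $H^*(\hg)$, with its bracket and $B^*$, with the weight zero part of
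\begin{equation}\label{kunneth}
HH^*(\hat H)=\kk[\partial]\otimes\Lambda[\theta]\otimes HH^*(\cB),\qquad\partial=\partial/\partial\theta.
\end{equation}
Hochschild cohomology is taken here over $\kk[\ph^{\pm1}]$, and $\partial^u$ is a cup power. The algebra $\cB$ is Frobenius for the coefficient of $\zeta_0$. For $b\in HH^*(\cB)$ we have
\begin{equation}\label{rules}
\begin{gathered}
{}[\partial,\partial^ub]=0,\qquad[\partial,\theta\partial^ub]=\pm\partial^ub,\\
[\theta,\partial^ub]=\pm u\,\partial^{u-1}b,\qquad B^*(\partial^ub)=\pm\partial^uB^*b.
\end{gathered}
\end{equation}
The next lemma is proved in Section \ref{count}.

\begin{lemma}\label{three}
The cyclic homology of $\cB$ vanishes on words of type $(3,v)$, for all $v\in\mathbb Z$.
\end{lemma}

\begin{lemma}\label{first}
Let $m'$ be a $\kk[\ph^{\pm1}]$-linear minimal model of $(\hat M,m)$ on the algebra $\hat H$. If $q\geq3$ and $m'_i=0$ for $2<i<q$, then $m'_q$ is a coboundary.
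\end{lemma}

\begin{proof}
We first compute the Gerstenhaber bracket with $\ph$, extended to a derivation of $\hat H$. Since $2\theta$ is the Euler class, $[\ph,\theta]=\pm h\ph$. Each weight space of $\cB$ lies in a single degree, and the corresponding weight space of $\theta\cB$ lies one degree higher. The operator $\ph^{-1}[\ph,-]$ preserves weight and lowers degree, so it kills $\cB$. Hence $[\ph,-]=\pm h\ph\,\partial$.

Next we lift this derivation. Let $\Phi\in C^6(A)$ represent $\ph$. It is a first order $A_\infty$-deformation of $A$. The induced deformation of $C^*(A)$ \cite{Ge} is a Hochschild cocycle of the dg algebra $C^*(A)$, with no component of arity $0$. Its components are $[\Phi,-]$ and the braces $\Phi\{-,\ldots,-\}$.

Localization is a flat epimorphism, so $HH^*_\kk(\hat H,\hat H)=HH^*_\kk(H,\hat H)$. Filtering by arity, we see that restriction along $C^*(A)\to(\hat H,m')$ is a quasi-isomorphism on $\kk$-linear Hochschild cochains of arity $\geq1$ with values in $(\hat H,m')$. So $(\hat H,m')$ has a $\kk$-linear Hochschild cocycle whose first component is $\ph\partial$. In arity $q$, the cocycle equation says that $[m'_q,\ph\partial]$ is a $\kk$-linear coboundary.

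Multiplying half of a symplectic basis of $Y^*$ by $\ph^{-1}$, we can write $\cB=\cB_0[\ph^{\pm1}]$ for a graded $\kk$-subalgebra $\cB_0$. Restriction to $\Lambda[\theta]\otimes\cB_0$ now shows that $[m'_q,\partial]=0$ in \eqref{kunneth}. By \eqref{rules}, the class of $m'_q$ is $\sum\partial^ub_u$, where each $b_u\in HH^*(\cB)$ has total degree $2$ and weight $0$.

The trace of $m$ pulls back to $m'$. As in the proof of Theorem \ref{main}, but filtering by arity, this gives $B^*[m'_q]=0$. So $B^*b_u=0$, and $b_u$ is a cyclic cohomology class by (H1). The Frobenius form of $\cB$ has degree $4$ rather than $5$, so $b_u$ is supported on words of type $(3,v)$. By Lemma \ref{three}, $b_u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Transfer $m$ to $\hat H$ along a homogeneous contraction. The part of order $1$ is a minimal model of $(\hat M,m^0)$. By Lemma \ref{zigzag}, an isomorphism of order $0$ reduces this part to the product. We obtain
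\[
m'=m'_2+\mu'+(\text{terms of higher order}),
\]
where $\mu'$ represents the class of $\mu$ in \eqref{kunneth}, and all terms after $m_2'$ have arity $\geq3$.

Let $q\geq3$ be minimal with $m'_q\neq0$. By Lemma \ref{first}, $m'_q$ is the coboundary of a cochain $g$ whose terms have order $\geq o(\mu)-1>0$. Transport along $\mathrm{id}\pm g$ removes $m'_q$, and its only effect on $\mu'$ is to remove the component of arity $q$. By repetition, every component of $\mu'$ is a coboundary.
\end{proof}

\section{Counting cyclic words}\label{count}

We prove Lemma \ref{three} and Proposition \ref{inject}. The proof of the lemma uses nothing from Section \ref{invert}.

Filter by powers of $\ph$. Then $H_c^2(\g)$ is bounded by the dual of the part of $HC_*(M_0)$ of types $(2,v)$ with $v\geq0$. Likewise $H_c^1(\hg/\g)$ is bounded by the dual of the part of types $(1,v)$ with $v\leq-1$. We call words and classes of the first kind \emph{regular}, and those of the second kind \emph{polar}. A polar word has $\sum(|a_i|-1)\leq-3$, so it has at least three letters from $Z$.

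If $Q$ is not special, $M$ has a grading $j$ with $j(\ph)=2$, $j(L^*)=1$, $j(L)=-1$, and $j=0$ on the other letters. A monomial has degree
\[
j=2v+\#L-\#L^*.
\]
For these quivers we show:
\begin{equation}\label{sep}
j\geq-1\text{ on regular classes},\qquad j\leq-2\text{ on polar classes}.
\end{equation}
The connecting map in \eqref{les} is then zero, which is Proposition \ref{inject}. The second inequality holds as soon as no letter from $L$ occurs.

In type $E$ we use the \emph{size} $\|a\|=\wt a+\frac h3(|a|-1)$, extended additively to words. By \eqref{type}, a word of type $(\delta,v)$ has size $(4-\delta)\frac h3-4$. The letter $\theta$ contributes nothing to \eqref{type}. When listing words we ignore it, and we ignore the order of the letters.

\subsection{$Q=E_6$}
For $\delta=3,2,1$ the size is $0,4,8$. The letter $\zeta_8$ has size $0$. The letters $z_6$, $\zeta_6$ and those of $K$ and $L^*$ have size $2$. The letters $z_8$ and $\theta\zeta_8$ have size $4$, and all others have size at least $6$.

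A word with $\delta=3$ would be a power of $\zeta_8$, which contradicts \eqref{type} modulo $3$. A regular word with $j\leq-2$ would have $v=0$ and consist of two letters from $L^*$ and copies of $\zeta_8$, so that $\sum(|a_i|-1)\geq8$; this also contradicts \eqref{type}. A polar word with a letter from $L$ would have size at least $6+2+2$. This proves Lemma \ref{three} and \eqref{sep}.

\subsection{$Q=E_8$}
For $\delta=3,2,1$ the size is $6,16,26$. The letters have the sizes
\[
\begin{array}{|c|c|c|c|c|c|}\hline
z_{12},\ \zeta_{24}&\zeta_{20}&L^*&z_{20}&L&\text{others}\\ \hline
2&6&8&10&18&\geq12\\ \hline
\end{array}
\]
The only word in $\cB$ with $\delta=3$ is $z_{12}\otimes z_{12}\otimes\zeta_{24}$. Its cyclic boundary contains $z_{24}\otimes\zeta_{24}$ with coefficient $\pm1$, so it is not a cycle.

A regular word with $j\leq-2$ would have $v=0$ and consist of two letters from $L^*$, contrary to \eqref{type}. A polar word with a letter from $L$ would contain $z_{12}$ twice, and two more letters among $z_{12}$ and $\zeta_{24}$. Then $\sum(|a_i|-1)\in\{-5,-1,3\}$, which is not of the form $6v+3$ with $v<0$. This proves Lemma \ref{three} and \eqref{sep}.

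\subsection{$Q=D_{n+1}$}\label{typeD}
Put $\zeta=\zeta_{4\ell-4}$ and $G_\infty=\Lambda[\theta]\otimes\kk[x,\zeta]/(\zeta^2)$, with augmentation ideal $I$. Let $G\subset M_0$ be the subalgebra generated by $\theta,x,\zeta$. Then $G=G_\infty/x^\ell I$ if $Q$ is special, and $G=G_\infty/(x^\ell)$ otherwise.

Write $M_0=G\oplus W$, where $W$ is the sum of $K$, $\theta K$, $L^*$ and a complement of $G\cap L$ in $L$. Give $\theta$ and $x$ the auxiliary degree $0$, $\zeta$ the degree $5$, the multiples of $\theta$ in $W$ the degree $2$, and the rest of $W$ the degree $1$. Every nonzero product of two letters, one of them in $W$, raises this degree. So the associated graded algebra is as in (H4), and by (H2) it suffices to study its pure and mixed classes. The same applies to $\cB$, with $\kk[x,\zeta]/(x^\ell,\zeta^2)$ and $K\oplus Y^*$ in place of $G$ and $W$.

For $G_\infty/(x^\ell)$, the space $\Tor(\kk,\kk)$ has a basis indexed by monomials $x^ar^i\theta^u\zeta^l$ with $a\leq1$. Here $r\in\Tor_2$ is the class of the relation $x^\ell$, and $a=i=0$ if $\ell=1$. For the algebra attached to $\cB$ we omit $\theta$.

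For $G=G_\infty/x^\ell I$ we have $x^\ell I\cong I$. So for $i\geq1$ the space $\Tor_i^{G_\infty}(G,\kk)$ is $\Tor_i^{G_\infty}(\kk,\kk)$, shifted by the weight of $\omega$. Serre's inequality, which comes from the change of rings spectral sequence (see \cite[\S3.3]{Av}), then bounds $\Tor^G(\kk,\kk)$ by the span of the expressions
\begin{equation}\label{serre}
t_0\,\omega\,t_1\,\omega\cdots\omega\,t_i\qquad(i\geq0).
\end{equation}
Each $t_k$ is a monomial $x^a\theta^u\zeta^l$ with $a\leq1$, and $\omega$ counts as a letter from $L$.

For each symbol write $|a|-1=s+3e$ as in the table below, and put $D=\wt a+he+2s$. The symbol $r$ counts as two letters of degree $0$ and total weight $4\ell$.
\[
\begin{array}{|c|cccccccc|}\hline
&x&\theta&\zeta&r&K&\theta K&L^*&L\\ \hline
s&-1&0&0&1&1&2&1&2\\
e&0&0&1&-1&0&0&1&-1\\
D&2&0&h-4\ell&2-(h-4\ell)&0&2&0&2\\ \hline
\end{array}
\]
Here $h-4\ell$ is $0$ for even $n$ and $2$ for odd $n$. Extend $s,e,D$ additively. With $J=2v-e$, the conditions \eqref{type} become
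\begin{equation}\label{sD}
s=4-\delta+3J,\qquad D=4-2\delta-(h-6)J.
\end{equation}

In a mixed class, each monomial contains $x$ at most once and is preceded by a letter with $s\geq1$. So mixed classes have $D\geq0$ and $s\geq0$, and $s=0$ excludes the symbols $r$ and $L$.

By (H1) and (H3), pure classes are bounded, through $B$, by expressions $a_0\otimes t$ with $a_0$ a monomial of $G$ and $t$ as above. The factor $a_0$ adds its full degree to $\sum(|a_i|-1)$. So its factors $x$, $\theta$, $\zeta$ contribute
\[
(s,e,D)=(0,0,4),\quad(1,0,2),\quad(1,1,h-4\ell+2),
\]
respectively. Hence pure classes have $D\geq0$ and $s\geq-1$.

\emph{Classes of $\cB$ with $\delta=3$.} By \eqref{sD}, $D\geq0$ forces $J\leq-1$, and then $s\leq-2$. So there are none, which proves Lemma \ref{three}.

\emph{Polar classes.} Here $s=3+3J\geq-1$, so $J\geq-1$. If $J\geq0$, then $D\leq2$ and $e\leq-2$. The latter requires two symbols among $r$ and $L$. But in our bounds for $M_0$ the symbol $r$ occurs only for even $n$, so each of the two has $D=2$, a contradiction. Therefore $J=-1$, $s=0$ and $e\leq-1$. A symbol $r$ or $L$ occurs, so the class is pure.

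\emph{Quivers which are not special.} Pure classes have $j=2v$. A regular mixed class has $J\geq0$, hence $D=0$, so it contains no symbol $r$ or $L$. Thus $j=J+e-\#L^*\geq0$. This proves \eqref{sep}.

\emph{Special quivers.} A polar class is bounded by $a_0\otimes t$, with $t$ as in \eqref{serre} and $i\geq1$. From $0=s\geq2i-(i+1)$ we get $i=1$. Then $e\leq-1$ shows that $\zeta$ does not occur and that $v=-1$. So the class belongs to the cyclic homology of the subalgebra generated by $\theta$ and $x$. It has $\sum(|a_i|-1)=-3$ and weight $2h-4=\wt x^{2\ell}$.

Degenerate this subalgebra to $(\Lambda[\theta]\otimes\kk[x]/(x^\ell))\oplus\kk\omega$ and apply (H4) again. There are no pure classes, because in characteristic zero $HH_*(\kk[x]/(x^\ell))$ vanishes in positive $x$-degrees divisible by $\ell$. A mixed class containing $\omega$ twice has $\sum(|a_i|-1)=-2$. Only the classes $\omega\otimes r\theta^u$ remain. Hence
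\begin{equation}\label{bound}
\begin{gathered}
H_c^1(\hg/\g)\text{ is concentrated in the $\kappa$-degrees }-2u,\ u\geq0,\\
\text{and has dimension at most $1$ in each of them.}
\end{gathered}
\end{equation}

\subsection{$Q=E_7$}
For $\delta=3,2,1$ the size is $2,8,14$. With $x=z_8$, the letters have the sizes
\[
\begin{array}{|c|c|c|c|c|c|}\hline
x,\ \zeta_{12}&L^*&z_{12},\ \zeta_8&\theta x,\ \theta\zeta_{12}&L&\text{others}\\ \hline
2&4&6&8&10&\geq12\\ \hline
\end{array}
\]
Neither $x$ nor $\zeta_{12}$ satisfies \eqref{type} with $\delta=3$, which proves Lemma \ref{three}. The polar words are
\[
(x,x,L),\quad(x,x,x,\theta x),\quad(x,z_{12},z_{12}),\quad(x,x,x,x,x,x,\zeta_{12}).
\]

The dg algebra $M$ has a further grading, in which $z_{12}$ and $\theta z_{12}$ have degree $1$, $\zeta_{12}$ and $\theta\zeta_{12}$ have degree $-1$, and $\ph$ and the other letters have degree $0$. The last two polar words have degrees $2$ and $-1$. No word of size $8$ has degree $2$. Those of degree $-1$ are
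\[
(\theta\zeta_{12}),\quad(\zeta_{12},x,x,x),\quad(\zeta_{12},x,L^*),\quad(\zeta_{12},\zeta_8),
\]
and none of them has $\sum(|a_i|-1)\equiv2\pmod6$. So the connecting map in \eqref{les} vanishes outside degree $0$ for this grading, and we restrict to that degree from now on.

Only the first two polar words remain. We repeat the argument of Subsection \ref{typeD} for polar classes, with $\zeta=\zeta_8$ and with the four letters above added to $W$. These letters do not occur in the words considered. The only change in the table is that $D(x)=D(\zeta)=6$, and the argument used only that these values are nonnegative. So \eqref{bound} holds.

\subsection{The special quivers}
By \eqref{les}, it remains to show that $H^1_c(\hg)\to H^1_c(\hg/\g)$ is onto.

Let $\Xi$ be the derivation of $\cB$ with $\Xi(z_k)=kz_k$ and $\Xi(\zeta_k)=-k\zeta_k$ which kills $Y^*$ and $\ph$. It preserves the Frobenius form, so $B^*\Xi=0$. By \eqref{rules}, $\partial^u\Xi$ lies in $H_c^1(\hg)$, and it has $\kappa$-degree $-2u$. By \eqref{bound}, it suffices to show that each $\partial^u\Xi$ has nonzero image in $H^1(\hg/\g)$. The bracket with $\theta\in\g$ acts on $\hg/\g$, and its $u$-th power takes $\partial^u\Xi$ to $\pm u!\,\Xi$. So we may assume that $u=0$.

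Suppose that $\Xi$ comes from a cocycle $F\in\g^1$. We may take $F$ of $\kappa$-degree $0$, so that it has no component of arity $0$. Then $F$ is an infinitesimal $A_\infty$-automorphism of $(M,m^0)$, and so it preserves Massey products. On $H$ it kills $\ph$ and $\psi_0$, and it multiplies $\omega=x^\ell$ by $h-2$. But by Proposition \ref{massey} and \eqref{omega}, $\langle\omega,\omega,\ph\rangle$ is a nonzero multiple of $\psi_0$, with no indeterminacy. This gives $2(h-2)=0$, a contradiction.

This completes the proofs of Proposition \ref{inject} and Theorem \ref{main}.

\section{Positive characteristic}\label{charp}

We finish the proof of Theorem \ref{formal}. Let $\kk$ have odd characteristic $p$. The algebra $A$, its Frobenius form and the Schofield resolution are defined over $\mathbb Z$ \cite{EuS}.

\subsection{$Q=D_{n+1}$ or $E_7$, and $p\nmid h$}
The first diagonal entry of $H_A^\eta$ is $2$ in type $D$ and $3$ in type $E_7$. So $S\neq0$, and $C^*(A)$ is not formal by Proposition \ref{massey}.

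\subsection{All quivers, $p\mid h$}
Let $t=1+\hbar\in\kk[[\hbar]]$, and let $A_t$ be the bimodule $A[[\hbar]]$ twisted on one side by $a\mapsto t^{\wt a}a$. The cochain $a\mapsto(t^{\wt a}-1)a$ is a Maurer--Cartan element of $C^*(A)[[\hbar]]$ of weight $0$. Adding multiplication by it to the differential gives $C^*(A,A_t)$.

Since $Q$ is a tree, the weight zero part of $HH^1(A)$ is $\kk\theta$. Suppose that $C^*(A)$ is formal. Then our Maurer--Cartan element corresponds to $\hbar\theta$ times a unit of $\kk[[\hbar]]$. So $HH^*(A,A_t)$ is the cohomology of multiplication by this element on $HH^*(A)[[\hbar]]$, and its torsion is killed by $\hbar$. We show that this is false.

Let $\Gamma$ be the adjacency matrix of the Dynkin diagram and $P$ the permutation matrix of $\eta$ on the vertices. The matrix Hilbert series $H_A(t)$ of $A$ satisfies \cite{MOV}
\[
H_A(t)\,(1-\Gamma t+t^2)=1+Pt^h.
\]

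Suppose that $P\neq1$. By the Schofield resolution, the part of $HH^3(A,A_t)$ of weight $-2$ is the cokernel of $H_A(t)$, up to replacing $t$ by $t^{-1}$. On $\ker(P+1)$, the matrix $1-\Gamma t+t^2$ has diagonal entries $2$ modulo $\hbar$, so one of its elementary divisors is a unit. Hence $1-t^h$ is an elementary divisor of $H_A(t)$.

Suppose that $P=1$, so that $h\equiv2\pmod4$. We may assume that $\kk$ contains $i=\sqrt{-1}$. The automorphism $\eta$ changes the sign of the unstarred arrows. So it multiplies a path of length $l$ by $i^l$ times a ratio of scalars attached to its endpoints. The part of $HH^6(A,A_t)$ of weight $-h-2$ is therefore the cokernel of a matrix conjugate to $H_A(it)$. We have $H_A(it)(1-i\Gamma t-t^2)=1-t^h$, and the second factor is nonzero modulo $\hbar$. So again $1-t^h$ is an elementary divisor.

As $1-t^h$ is a nonzero multiple of $\hbar^p$, the algebra $C^*(A)$ is not formal.

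\subsection{$Q=E_6$ or $E_8$, and $p\nmid h$}
The integral Hochschild cohomology of $A$ has torsion only at bad primes and at primes dividing $h$ \cite[Theorem 3.2.7]{EuS}, and here the bad primes divide $h$. So the cohomology over $\mathbb Z[1/h]$ is free and commutes with reduction modulo $p$. The basis elements of \cite{Eu1} in degrees $\leq5$ are defined over $\mathbb Z[1/h]$, and the pairing $\tau_0(ab)$ is unimodular on their span. Hence they form a basis over this ring. The matrices $M_\alpha$ and $M_\beta$ are invertible over it. Therefore Theorem \ref{eu} holds over $\kk$, with $M=H$.

For these two quivers, the proof of Theorem \ref{main} uses characteristic zero only to invert $2$ and $h$ and to apply (H1). Consider the following three gradings of $M$, which all vanish on $\ph$ and $\theta$. The grading $g_0$ is $0$ on $U$, $1$ on $K$, $L$, $L^*$, and $2$ on $U^*$. On $z_k$, the gradings $g_1$ and $g_2$ are the exponents of the two generators of $U$, which are $z_6,z_8$ for $E_6$ and $z_{12},z_{20}$ for $E_8$. They take the opposite values on $\zeta_k$ and vanish on $K$, $L$, $L^*$.

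All complexes in the proof split according to these gradings. Call a word \emph{wild} if its three degrees are all divisible by $p$. In the components which are not wild, (H1) holds and the proof is unchanged. It remains to see that the wild components of $HH^*(\cB)$ in total degree $2$ and weight $0$, and those of $H^1(\hg/\g)$, are zero. A normalized Hochschild chain is a word, possibly preceded by $1$, and deleting this $1$ lowers $\delta$ by one. So the following two claims suffice.

\emph{No word in $\cB$ with $\delta=2$ or $3$ is wild.} For $E_6$ there is no word with $\delta=3$. Apart from copies of $\zeta_8$, a word with $\delta=2$ consists of $z_8$, or of $z_6$ and $\zeta_6$, or of two letters from $K\oplus Y^*$. In each case $g_0+2g_2=2$.

For $E_8$ we have $p\geq7$, and the word with $\delta=3$ has $g_0=2$. Let $\delta=2$. A word with a letter from $Y^*$ has $1\leq g_0\leq5$, since by \eqref{type} it also contains a second such letter or two letters from $U$. In all other words $g_0$ is even, so a wild word has either no letter from $U^*$ or at least seven. In the first case the word is $(z_{12},z_{12},z_{12},z_{20})$, with $g_2=1$. In the second it consists of $z_{12}$ and seven copies of $\zeta_{24}$, with $g_0=14$ and $g_1=-13$. Neither is wild.

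\emph{No word in $M_0$ with $\delta=0$ or $1$ and $v\leq-1$ is wild.} The quantity $\|a\|+2(|a|-1)$ is nonnegative on all letters. Its sum over such a word is at most $8$ for $E_6$ and at most $32$ for $E_8$.

For $E_6$ it is at least $3g_0(a)$ on each letter, so $g_0\leq2$. For $E_8$ it is at least $4g_0(a)$, and equals $16$ when $g_0(a)=1$, so $g_0\leq8$ and $g_0\neq7$. Hence a wild word has $g_0=0$, and all its letters lie in $U\oplus\theta U$. The same bounds give $0\leq g_2\leq4$, so $g_2=0$. The weight of the word is then divisible by $6$, contrary to \eqref{type}.

Thus $C^*(A)$ is quasi-isomorphic to $M=H$. This completes the proof of Theorem \ref{formal}.

\end{document}
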